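\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\mad}{\operatorname{mad}}

\title{\Large\bf A short proof of the digraph analogues\\ for the Nine Dragon Tree Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(D)$ be the fractional arboricity of a digraph $D$. Gao and Yang proved that, for positive integers $d\le k$, the conditions $\gamma(D)\le k+\frac{d-k}{d+1}$ and $\Delta^-(D)\le k+1$ guarantee a decomposition of $D$ into $k+1$ branchings, one of which has maximum out-degree at most $d$.

We give a short proof, in which one application of Hall's Theorem produces the special branching. The same branching also proves their theorem on pseudo-branchings, for all $k$ and $d$. In addition, we shorten the proof that the bounds are sharp, and we show that the conjectured extension of the branching theorem to $d>k$ fails whenever $d\ge\max\{k+2,4\}$.
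\end{abstract}

\section{Introduction}

All graphs and digraphs are finite and loopless, and parallel edges and arcs are permitted. To \emph{decompose} a graph or digraph is to partition its edges or arcs among subgraphs. The \emph{fractional arboricity} and the \emph{maximum average degree} of a graph $G$ are
\[
\gamma(G)=\max_{H\subseteq G,\ |V(H)|>1}\frac{|E(H)|}{|V(H)|-1},
\qquad
\mad(G)=\max_{H\subseteq G,\ |V(H)|>0}\frac{2|E(H)|}{|V(H)|}.
\]
Thus $\frac12\mad(G)\le\gamma(G)$. A digraph inherits both parameters from its underlying graph.

Nash-Williams \cite{NW} showed that the graphs which decompose into $k$ forests are those with $\gamma(G)\le k$. The Nine Dragon Tree (NDT) Theorem interprets the fractional part of $\gamma(G)$. It was conjectured by Montassier, Ossona de Mendez, Raspaud and Zhu \cite{MORZ} and proved by Jiang and Yang \cite{JY}, after Fan, Li, Song and Yang \cite{FLSY} had obtained a version for pseudo-forests.

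\begin{theorem}[The NDT Theorem, \cite{JY}]
Let $k,d$ be positive integers. Every graph $G$ with $\gamma(G)\le k+\frac{d}{k+d+1}$ has a decomposition into $k+1$ forests, one of maximum degree at most $d$.
\end{theorem}

In a digraph $D$, write $d_D^-(v)$ and $d_D^+(v)$ for the in-degree and out-degree of $v$, and $\Delta^-(D)$ and $\Delta^+(D)$ for their maxima. A spanning subdigraph with all in-degrees at most $1$ is called a \emph{pseudo-branching}. It is a \emph{branching} if it also has no directed cycle, or equivalently, if its components are arborescences. The directed counterpart of Nash-Williams' Theorem is due to Frank.

\begin{theorem}[\cite{Frank}]\label{frank}
The digraphs that decompose into $k$ branchings are exactly those with $\Delta^-(D)\le k$ and $\gamma(D)\le k$.
\end{theorem}

Gao and Yang \cite{GY} proposed a directed counterpart of the NDT Theorem, and their main theorem establishes it in the range $d\le k$.

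\begin{conjecture}[\cite{GY}]\label{conj}
Let $k,d$ be positive integers. Every digraph $D$ with $\gamma(D)\le k+\frac{d-k}{d+1}$ and $\Delta^-(D)\le k+1$ has a decomposition into branchings $B_1,\dots,B_{k+1}$ such that $\Delta^+(B_{k+1})\le d$.
\end{conjecture}

\begin{theorem}[\cite{GY}]\label{main}
Conjecture~\ref{conj} holds whenever $d\le k$.
\end{theorem}

They also proved a version for pseudo-branchings with no restriction on $d$, and showed that the density bound cannot be raised.

\begin{theorem}[\cite{GY}]\label{pseudo}
Let $k,d$ be positive integers. Every digraph $D$ with $\frac12\mad(D)\le k+\frac{d-k}{d+1}$ and $\Delta^-(D)\le k+1$ has a decomposition into pseudo-branchings $C_1,\dots,C_{k+1}$ such that $\Delta^+(C_{k+1})\le d$.
\end{theorem}

\begin{theorem}[\cite{GY}]\label{sharp}
Let $k,d$ be positive integers and let $\epsilon>0$. Some acyclic bipartite digraph $D$ with $\gamma(D)<k+\frac{d-k}{d+1}+\epsilon$ and $\Delta^-(D)\le k+1$ has $\Delta^+(B_{k+1})>d$ in every decomposition into branchings $B_1,\dots,B_{k+1}$.
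\end{theorem}

The only earlier proofs of these theorems that we know are those in \cite{GY}. There, the branching $B_{k+1}$ of Theorem~\ref{main} is grown one arc at a time, and each arc is chosen by uncrossing the tight sets of a submodular function. Theorem~\ref{pseudo} has a separate proof, by a minimal counterexample and exchanges along alternating trails.

In Section~\ref{sec-branching} we prove Theorem~\ref{main} without induction, uncrossing or case analysis. We keep two ideas from \cite{GY}: removing one branching so that Theorem~\ref{frank} applies, and counting the arcs spanned by a set together with its in-neighbors. What changes is the construction of the branching. We give each vertex $d$ tokens, and use Hall's Theorem to let each vertex of in-degree $k+1$ collect $d+1$ tokens from itself and its in-neighbors. Every nonempty set of such vertices must then take a token from outside, and this yields the branching. Allowing a vertex to be matched to itself is a classical way to relate paths to transversals; see Ingleton and Piff \cite{IP}. In Section~\ref{sec-pseudo} the same branching gives Theorem~\ref{pseudo}.

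Section~\ref{sec-sharp} is independent of these proofs. There we prove Theorem~\ref{sharp} for the digraphs constructed in \cite{GY}, replacing the analysis of their densest subgraphs by a double count. We then show that Theorem~\ref{main} covers nearly all of the range in which Conjecture~\ref{conj} can hold.

\begin{theorem}\label{false}
Let $k,d$ be positive integers with $d\ge\max\{k+2,4\}$. Some digraph $D$ with $\gamma(D)\le k+\frac{d-k}{d+1}$ and $\Delta^-(D)\le k+1$ has $\Delta^+(B_{k+1})\ge d+k$ in every decomposition into branchings $B_1,\dots,B_{k+1}$.
\end{theorem}

We close the introduction with notation. Throughout,
\[
c=k+\frac{d-k}{d+1}=\frac{d(k+1)}{d+1}.
\]
For $D=(V,A)$ and $X\subseteq V$, let $A[X]$ be the set of arcs with both ends in $X$. Let $N^-[X]$ consist of $X$ and the tails of all arcs whose heads lie in $X$, and abbreviate $N^-[\{v\}]$ to $N^-[v]$. We use Hall's Theorem in the following form, which is the usual statement with each set $E_v$ listed $m_v$ times.

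\begin{theorem}[Hall's Theorem, \cite{Hall}]
Let $(E_v)_{v\in T}$ be a finite family of finite sets and let $(m_v)_{v\in T}$ be positive integers. If $|\bigcup_{v\in X}E_v|\ge\sum_{v\in X}m_v$ for all $X\subseteq T$, then there are pairwise disjoint sets $E'_v\subseteq E_v$ with $|E'_v|=m_v$.
\end{theorem}

\section{The branching analogue via Hall's Theorem}\label{sec-branching}

Theorems~\ref{main} and~\ref{pseudo} both follow from one proposition.

\begin{proposition}\label{key}
Let $k,d$ be positive integers, and let $D=(V,A)$ satisfy $\frac12\mad(D)\le c$ and $\Delta^-(D)\le k+1$. Then $D$ has a branching $B$ with $\Delta^+(B)\le d$ and $\Delta^-(D-A(B))\le k$.
\end{proposition}

\begin{proof}
Let $T$ be the set of vertices of in-degree $k+1$, and let $S=V\setminus T$. For $X\subseteq T$, the $(k+1)|X|$ arcs with heads in $X$ have both ends in $N^-[X]$. Hence $(k+1)|X|\le c\,|N^-[X]|$, that is,
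\begin{equation}\label{hall}
(d+1)|X|\le d\,|N^-[X]|.
\end{equation}
Put $d$ tokens on every vertex of $D$. By \eqref{hall} and Hall's Theorem, every $v\in T$ can take $d+1$ of the tokens on $N^-[v]$, with no token taken twice. Let $H$ be the spanning subdigraph of $D$ that has one arc from $u$ to $v$ whenever $v$ takes a token from $u\ne v$. As $u$ has only $d$ tokens, $\Delta^+(H)\le d$.

Let $Y\subseteq T$ be the set of vertices that cannot be reached from $S$ by a directed path in $H$. No arc of $H$ enters $Y$ from outside, so the $(d+1)|Y|$ tokens taken by $Y$ are among the $d|Y|$ tokens put on $Y$. Therefore $Y=\emptyset$.

For each $v\in T$, choose the last arc of a shortest directed path from $S$ to $v$ in $H$. The chosen arcs have distinct heads, and the distance from $S$ increases along each of them, so they form a branching $B\subseteq H$. Then $\Delta^+(B)\le d$, and since $B$ enters every vertex of $T$, we have $\Delta^-(D-A(B))\le k$.
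\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\frac12\mad(D)\le\gamma(D)\le c$, we may take $B_{k+1}$ to be the branching of Proposition~\ref{key}. The digraph $D'=D-A(B_{k+1})$ has $\Delta^-(D')\le k$, and $\gamma(D')\le c\le k$ because $d\le k$. Theorem~\ref{frank} decomposes $D'$ into branchings $B_1,\dots,B_k$.
\end{proof}

\begin{remark}
The argument also proves \cite[Proposition~2.1]{GY}, which allows an arbitrary set $T\subseteq V$ and an arbitrary out-degree bound $f\colon V\to\mathbb N$. Put $f(u)$ tokens on each $u\in V$, and let each $v\in T$ take $f(v)+1$. Hall's condition becomes $|X|\le\sum_{u\in N^-[X]\setminus X}f(u)$ for all $X\subseteq T$, which is exactly the hypothesis of that proposition.
\end{remark}

\section{The pseudo-branching analogue}\label{sec-pseudo}

We obtain slightly more than Theorem~\ref{pseudo} asserts: $C_{k+1}$ can be chosen to be a branching.

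\begin{proof}[Proof of Theorem~\ref{pseudo}]
Let $C_{k+1}$ be the branching of Proposition~\ref{key}. At most $k$ of the remaining arcs enter any given vertex. Place these in different members of $C_1,\dots,C_k$.
\end{proof}

\section{Sharpness of the bounds and the range of $d$}\label{sec-sharp}

Both constructions in this section glue digraphs at a vertex. The following observation is also used in \cite{GY}.

\begin{observation}\label{glue}
If $D$ is the union of digraphs $D_1,D_2$ that share exactly one vertex, and $\gamma(D_1),\gamma(D_2)\le g$, then $\gamma(D)\le g$.
\end{observation}

\begin{proof}
Only sets $X$ that meet both digraphs need to be checked. With $X_i=X\cap V(D_i)$, we have $|A[X]|\le g(|X_1|-1)+g(|X_2|-1)\le g(|X|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose a prime $n>k$ with $\frac{2n}{2n-1}\,c<c+\epsilon$. Following \cite{GY}, let $D_0$ have sources $u_i$ and sinks $w_{i,s}$, where $i\in\mathbb Z_n$ and $1\le s\le d$, with an arc from $u_{i+j}$ to $w_{i,s}$ for each $0\le j\le k$. We say that this arc has \emph{type} $(j,s)$. Let $D$ consist of two copies of $D_0$ glued at $u_0$.

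The digraph $D$ is acyclic and bipartite. It has $2n-1$ sources and $2dn$ sinks, and each sink has in-degree $k+1$. In any decomposition into $k+1$ pseudo-branchings, each member enters every sink, and so has $2dn>d(2n-1)$ arcs. Each member therefore has out-degree greater than $d$ at some source.

To bound $\gamma(D_0)$, fix a type $(j,s)$, and put $j'=j+1$ if $j<k$ and $j'=0$ if $j=k$. Let $F_{j,s}$ consist of the arcs of types $(j,1),\dots,(j,d)$ and $(j',s)$. Since $j'-j$ generates $\mathbb Z_n$, the arcs of types $(j,s)$ and $(j',s)$ form a single cycle of length $2n$ in the underlying graph. The other arcs of $F_{j,s}$ are pendant. Thus a nonempty set $X\subseteq V(D_0)$ spans at most $|X|$ arcs of $F_{j,s}$, and at most $|X|-1$ if $|X|<2n$. In either case it spans at most $\frac{2n}{2n-1}(|X|-1)$. Every arc of $D_0$ lies in exactly $d+1$ of the $d(k+1)$ sets $F_{j,s}$, so
\[
(d+1)\,|A[X]|\le d(k+1)\,\frac{2n}{2n-1}\,(|X|-1).
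\]
By Observation~\ref{glue}, $\gamma(D)\le\frac{2n}{2n-1}\,c<c+\epsilon$.
\end{proof}

As $\frac12\mad(D)\le\gamma(D)$, this also shows that Theorem~\ref{pseudo} is sharp.

Theorem~\ref{pseudo} implies Conjecture~\ref{conj} for acyclic digraphs, so a counterexample needs directed cycles. We use them to force arcs with a common tail into $B_{k+1}$. Illingworth, Powierski, Scott and Tamitegama \cite{IPST} earlier gave unions of spanning arborescences in which unbalanced out-degrees are forced. Here the example must also be sparse, and we build it by adding arcs to the in-trees considered in the introduction of \cite{GY}.

\begin{proof}[Proof of Theorem~\ref{false}]
The assumption on $d$ gives $k(d-k)>k+1$, which is equivalent to $c>k+\frac1{k+1}$. Choose a positive integer $h$ with
\[
k+\frac1{k+1}+\frac1h\le c.
\]
Take the complete $(k+1)$-ary tree of depth $h$ with root $p$, and direct its edges towards $p$. Call its vertices of depth $h$ \emph{leaves}. Form $Q$ by adding $k$ parallel arcs from $p$ to each leaf. The leaves have in-degree $k$ in $Q$, and the other vertices have in-degree $k+1$.

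\begin{claim}\label{sparse}
$\gamma(Q)\le c$.
\end{claim}

Let $X\subseteq V(Q)$. If $p\notin X$, then $X$ spans a forest, so assume $p\in X$. Consider a component $K$ of the forest induced by $X\setminus\{p\}$. Suppose it has $m$ vertices, $\ell$ of which are leaves of the original tree. It suffices to show that at most $cm$ arcs of $A[X]$ meet $K$, since the numbers $m$ sum to $|X|-1$.

These arcs are the $m-1$ arcs of $K$, the $k\ell$ arcs from $p$, and at most one arc to $p$. If $\ell=0$, there are at most $m\le cm$ of them, so assume $\ell>0$. No arc of $K$ enters a leaf, so $m-1\le(k+1)(m-\ell)$. This gives
\[
m-1+k\ell\le km+\frac{m-1}{k+1}.
\]
If $K$ sends an arc to $p$, then it has vertices of depths $1$ and $h$, and so $1\le m/h$. The total is therefore at most $\bigl(k+\frac1{k+1}+\frac1h\bigr)m\le cm$, which proves the claim.

\begin{claim}\label{forced}
Every decomposition of $Q$ into branchings $B_1,\dots,B_{k+1}$ has $d^+_{B_{k+1}}(p)\ge k$.
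\end{claim}

Each $B_i$ enters every vertex of in-degree $k+1$. For $i\le k$, following $B_i$ backwards from $p$ therefore gives a directed path in $B_i$ from a leaf $v_i$ to $p$. These paths reach $p$ through different children, so $v_1,\dots,v_k$ are distinct. The $k$ arcs from $p$ to $v_i$ lie in $k$ different branchings. None lies in $B_i$, where it would close a directed cycle. Hence one of them lies in $B_{k+1}$, which proves the claim.

\smallskip
Now take the digraph $D'$ from the proof of Theorem~\ref{sharp}, with $d-1$ in place of $d$. Since $\frac{(d-1)(k+1)}{d}<c$, we can arrange that $\gamma(D')\le c$. Form $D$ by identifying each source of $D'$ with the vertex $p$ of its own copy of $Q$. Then $\Delta^-(D)=k+1$, and $\gamma(D)\le c$ by Claim~\ref{sparse} and Observation~\ref{glue}. In any decomposition of $D$ into branchings $B_1,\dots,B_{k+1}$, some source of $D'$ is the tail of at least $d$ arcs of $B_{k+1}$ in $D'$. By Claim~\ref{forced}, it is the tail of at least $k$ more in its copy of $Q$. Thus $\Delta^+(B_{k+1})\ge d+k$.
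\end{proof}

Theorems~\ref{main} and~\ref{false} leave Conjecture~\ref{conj} undecided only for $d=k+1$ and for $(k,d)=(1,3)$.

\end{document}
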